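\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\SSb}{\mathbb{S}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Zr}{\mathrm{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

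\title{\Large\bf Quantum immanants for the queer Lie superalgebra\\
and skew shifted tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kashuba and Molev that the
Harish-Chandra isomorphism takes the quantum immanants for the queer Lie
superalgebra $\q_N$ to the factorial Schur $Q$-polynomials. We show that,
up to a sign and the antipode, a quantum immanant acts in the space of
tensors as a sum of conjugates of one idempotent of the Sergeev
superalgebra. Its eigenvalues are then found by counting standard skew
shifted tableaux.
\end{abstract}

\section{Introduction}

The {\em quantum immanants} of Okounkov \cite{o:qi} form a basis of the
center of $\U(\gl_N)$ labelled by Young diagrams. Their eigenvalues are
given by the shifted Schur polynomials $s^*_\la$. Okounkov and Olshanski
\cite[Secs.~7--8]{oo:ss} combined this fact with the Schur--Weyl duality
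to obtain the formula
\begin{equation}\label{oo}
s^*_\la(\mu)=\frac{m!}{(m-n)!}\,\frac{f_{\mu/\la}}{f_\mu},
\qquad |\la|=n\leqslant m=|\mu|,
\end{equation}
where $f_{\mu/\la}$ and $f_\mu$ count standard tableaux of the indicated
shapes.

Quantum immanants for the queer Lie superalgebra $\q_N$ were constructed
by Kashuba and Molev \cite{km:uc}. Each {\em standard barred tableau}
$\Uc$ of a shifted shape $\la$ with $n$ boxes determines an idempotent
$e_\Uc$ of the {\em Sergeev superalgebra} $\Sc_n$ \cite{kms:jm},
\cite{ls:sb}, and hence an operator $\Ec_\Uc$ in $(\CC^{N|N})^{\ot n}$.
The quantum immanant is the supertrace
\begin{equation}\label{imm}
\SSb_\Uc=\str\,\Ec_\Uc\,\big(F_1+\ka_1(\Uc)\big)\dots
\big(F_n+\ka_n(\Uc)\big)\in\U(\q_N),
\end{equation}
where $F$ is the matrix of generators of $\q_N$ and the $\ka_a(\Uc)$ are
the signed contents; all notation is explained below. The main theorem of
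that paper \cite[Theorem~5.2]{km:uc} identifies the Harish-Chandra image
of this central element with a {\em factorial Schur $Q$-polynomial}:
\begin{equation}\label{main}
\chi(\SSb_\Uc)=Q^+_\la(y_1,\dots,y_N).
\end{equation}
It follows that $\SSb_\Uc$ is determined by $\la$, and that these
elements give a basis of the center. Related bases had been found by
Nazarov \cite{n:ci} and by Alldridge, Sahi and Salmasian \cite{ass:sq}.

The proof in \cite{km:uc} goes through Ivanov's characterization theorem
\cite{i:ia}, whose two hypotheses are checked separately. The top degree
component of $\chi(\SSb_\Uc)$ is derived from a character formula, after
a construction of explicit bases in the simple $\Sc_n$-modules and an
application of the orthogonality relations. The vanishing conditions come
from a Capelli identity and the queer Howe duality.

Our aim is to replace both parts by one calculation, which gives the
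eigenvalues themselves (Theorem~\ref{thm:hch}). We show in
Proposition~\ref{prop:act} that if $\om$ is the antipode, then
$(-1)^n\om(\SSb_\Uc)$ acts in $(\CC^{N|N})^{\ot m}$ as a sum of
$2^n\,m!/(m-n)!$ conjugates of $e_\Uc$. Conjugate operators have equal
traces, and the trace of $e_\Uc$ counts the tableaux which extend $\Uc$.
So for strict partitions $\mu$ of $m\geqslant n$ with $N$ parts we get
\begin{equation}\label{eig}
(-1)^n\chi(\SSb_\Uc)(-\mu)
=2^{\ell(\la)}\,\frac{m!}{(m-n)!}\,\frac{g_{\mu/\la}}{g_\mu},
\end{equation}
where $g_{\mu/\la}$ and $g_\mu$ count standard shifted tableaux. A Pieri
rule shows that the right hand side equals $(-1)^nQ^+_\la(-\mu)$, and
\eqref{main} follows.

We quote four pieces of standard background, all of which are also used
in \cite{km:uc}: the spectrum of the Jucys--Murphy elements, the
symmetrization formula and basis property of the factorial Schur
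$Q$-polynomials, the Sergeev duality, and the Harish-Chandra isomorphism.
They are stated where they are needed. No result of \cite{km:uc} is used.
In particular, we neither need nor reprove the Capelli identities given
there.

The plan of the argument is that of the derivation of \eqref{oo} in
\cite{oo:ss}, read in the opposite direction. The shifted version of
\eqref{oo} is due to Ivanov \cite{i:ds}; we include its proof in
Proposition~\ref{prop:dim}. The recurrence in Proposition~\ref{prop:act}
is a tensor space counterpart of the induction in
\cite[Theorem~4.2]{km:uc}, and the use of Jucys--Murphy elements for
Capelli elements of $\q_N$ goes back to \cite{n:ci}. A close precedent
for \eqref{eig} is the work of Kvinge, O\u{g}uz and Reeks \cite{kor:ct},
who identified closures of idempotents in the twisted Heisenberg category
with multiples of factorial Schur $Q$-functions.

\section{Idempotents for the Sergeev superalgebra}
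\label{sec:ser}

Let $\Cl_n$ be the Clifford superalgebra with anticommuting odd
generators $c_1,\dots,c_n$ such that $c_a^2=-1$. The Sergeev superalgebra
is $\Sc_n=\CC\Sym_n\ltimes\Cl_n$, where permutations $s$ are even and
$s\,c_a\,s^{-1}=c_{s(a)}$. It is semisimple, and we regard it as a
subalgebra of $\Sc_m$ for $m\geqslant n$. For $a\ne b$ put
\begin{equation}\label{r}
r_{ab}=(a,b)(1+c_ac_b)=(a,b)+c_a\,(a,b)\,c_a^{-1}.
\end{equation}
This even element anticommutes with $c_b$ and commutes with all other
Clifford generators. If $j,a,b$ are distinct, then
$r_{jb}\,(j,a)=(j,a)\,r_{ab}$, while $r_{ab}$ commutes with $1+c_jc_a$.
Hence
\begin{equation}\label{rr}
r_{jb}\,r_{ja}=r_{ja}\,r_{ab}.
\end{equation}
The {\em Jucys--Murphy elements} are $x_b=r_{1b}+\dots+r_{b-1,b}$, with
$x_1=0$. Thus $x_b$ also anticommutes with $c_b$ and commutes with the
other Clifford generators.

The notation $\la\Vdash n$ will mean that $\la$ is a partition of $n$
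into $\ell(\la)$ distinct parts. We identify $\la$ with its shifted
diagram, which consists of the boxes $(i,j)$ with
$i\leqslant j<i+\la_i$. The {\em content} of $(i,j)$ is $j-i$. We let
$g_{\mu/\la}$ be the number of standard tableaux of the skew shifted
shape $\mu/\la$, which is zero unless $\la\subseteq\mu$, and set
$g_\mu=g_{\mu/\varnothing}$.

A {\em standard barred tableau} $\Uc$ is a standard shifted tableau in
which some of the entries off the main diagonal carry a bar. If $a$
occupies a box of content $\sigma$, then its {\em signed content} is
\[
\ka_a(\Uc)=\pm\sqrt{\sigma(\sigma+1)},
\]
with the minus sign taken when $a$ is barred. Suppose that $\Uc$ has $n$
boxes and let $\Vc$ be its subtableau with the entries $1,\dots,n-1$. In
the various extensions of $\Vc$ by one box, the entry $n$ has pairwise
distinct signed contents. Following \cite{kms:jm}, set
$e_\varnothing=1$ and
\begin{equation}\label{e}
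e_\Uc=e_\Vc\,\prod_{\ka}\frac{x_n-\ka}{\ka_n(\Uc)-\ka},
\end{equation}
where $\ka$ runs over those of these signed contents which differ from
$\ka_n(\Uc)$.

The simple $\Sc_m$-supermodules $U^\mu$ are labelled by $\mu\Vdash m$.
Here and below we do not distinguish a module from its parity shift. We
need the following part of Nazarov's seminormal form \cite{n:ys}; see
also \cite{hks:da} and \cite[Sec.~7]{ww:ls}. A certain direct sum
$\widehat U^\mu$ of copies of $U^\mu$ is a free $\Cl_m$-module, with a
basis $v_\Tc$ indexed by the unbarred standard tableaux $\Tc$ of shape
$\mu$, such that
\[
x_a\,v_\Tc=\ka_a(\Tc)\,v_\Tc,\qquad a=1,\dots,m.
\]

\begin{prop}\label{prop:tr}
Let $\Uc$ be a standard barred tableau of shape $\la\Vdash n$. Then
\begin{equation}\label{xe}
x_a\,e_\Uc=e_\Uc\,x_a=\ka_a(\Uc)\,e_\Uc,\qquad a=1,\dots,n.
\end{equation}
If $\mu\Vdash m$ with $m\geqslant n$, and $W$ is a nonzero finite direct
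sum of copies of $U^\mu$, then the ordinary trace of $e_\Uc$ on $W$
satisfies
\begin{equation}\label{tr}
\frac{\tr_W e_\Uc}{\dim W}=2^{\ell(\la)-n}\,\frac{g_{\mu/\la}}{g_\mu}.
\end{equation}
\end{prop}

\begin{proof}
The ratio in \eqref{tr} is the same for all $W$, so we take
$W=\widehat U^\mu$. This space has a basis of $2^m g_\mu$ vectors
$c_1^{\ve_1}\dots c_m^{\ve_m}v_\Tc$ with $\ve_a\in\{0,1\}$. On such a
vector, $x_a$ has the eigenvalue
$(-1)^{\ve_a}\ka_a(\Tc)=\ka_a(\Tc^\ve)$, where $\Tc^\ve$ is obtained from
$\Tc$ by barring the off-diagonal entries $a$ with $\ve_a=1$. By
\eqref{e} and induction on $n$, the element $e_\Uc$ fixes this vector if
the entries $1,\dots,n$ of $\Tc^\ve$ form $\Uc$, and annihilates it
otherwise. The first case allows $g_{\mu/\la}$ choices of $\Tc$ and
prescribes exactly $n-\ell(\la)$ of the exponents $\ve_a$. So the trace
is $2^{m-n+\ell(\la)}g_{\mu/\la}$, which gives \eqref{tr}.

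The same description shows that \eqref{xe} holds in
$\bigoplus_{\mu\Vdash n}\widehat U^\mu$, and this $\Sc_n$-module is
faithful. (Relation \eqref{xe} is also found in \cite{kms:jm}.)
\end{proof}

\section{The factorial Schur $Q$-polynomials}
\label{sec:q}

Let $y=(y_1,\dots,y_N)$ and let $\la\Vdash n$ with
$\ell(\la)\leqslant N$. Consider the fillings $T$ of $\la$ by the letters
$1'<1<\dots<N'<N$ which weakly increase in rows and columns, with no
primed letter repeated in a row and no unprimed letter repeated in a
column. Put $|k'|=|k|=k$, $\sgn k=1$ and $\sgn k'=-1$. The {\em factorial
Schur $Q$-polynomials} are
\[
Q^\pm_\la(y)=\sum_T\prod_{(i,j)\in\la}
\big(y_{|T(i,j)|}\pm(j-i)\sgn T(i,j)\big),
\]
so that $Q^+_\la(y)=(-1)^nQ^-_\la(-y)$.

We will work with the symmetrization formula which serves as their
definition in \cite{i:ia}. For a tuple $\al=(\al_1,\dots,\al_l)$ of
positive integers with $0\leqslant l\leqslant N$, set
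\[
\phi_\al=\prod_{i=1}^l\Big(y_i(y_i-1)\dots(y_i-\al_i+1)
\prod_{j=i+1}^N\frac{y_i+y_j}{y_i-y_j}\Big),
\qquad
P^*_\al=\frac{1}{(N-l)!}\sum_{w\in\Sym_N}w(\phi_\al),
\]
where $w$ permutes the variables. By
\cite[Definitions~2.9, 2.13 and Corollary~4.4]{i:ia},
\[
Q^-_\la=2^{\ell(\la)}P^*_\la.
\]
Let $\Gamma_N$ be the algebra of symmetric polynomials in $y$ which
become independent of $t$ after the substitution $y_1=t$, $y_2=-t$. The
polynomials $Q^+_\la$ with $\ell(\la)\leqslant N$ form a basis of
$\Gamma_N$: they lie in $\Gamma_N$ \cite[Sec.~2]{i:ia}, and their top
degree components are the Schur $Q$-polynomials, which form a basis
\cite[Theorem~2.11]{p:ag}.

The next formula is Ivanov's \cite{i:ds}. We derive it from the Pieri
rule, as suggested in \cite[Sec.~7]{i:ia}.

\begin{prop}\label{prop:dim}
If $\mu\Vdash m$ has exactly $N$ parts and $m\geqslant n$, then
\[
Q^-_\la(\mu)=2^{\ell(\la)}\,\frac{m!}{(m-n)!}\,\frac{g_{\mu/\la}}{g_\mu}.
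\]
\end{prop}

\begin{proof}
Put $p=y_1+\dots+y_N$ and $l=\ell(\la)$. We first show that
\begin{equation}\label{pieri}
(p-n)\,P^*_\la=\sum_\nu P^*_\nu,
\end{equation}
where $\nu$ runs over the strict partitions with at most $N$ parts
obtained by adding a box to $\la$. We have
\[
p-n=\sum_{i\leqslant l}(y_i-\la_i)
+\sum_{k>l}\,y_k\prod_{j>l,\ j\ne k}\frac{y_k+y_j}{y_k-y_j},
\]
as is seen from the residue theorem for
$\prod_{j>l}(u+y_j)/(u-y_j)$. Multiply by $\phi_\la$, sum over $\Sym_N$
and divide by $(N-l)!$. The term with the index $i$ gives $P^*_\al$,
where $\al$ is $\la$ with the $i$-th part increased by $1$. Since
$\phi_\la$ is symmetric in $y_{l+1},\dots,y_N$, the $N-l$ remaining terms
contribute equally, and for $l<N$ they add up to
$P^*_{(\la_1,\dots,\la_l,1)}$. If one of these tuples $\al$ is not
strict, then $\al_i=\al_{i+1}$ for some $i$. In that case $\phi_\al$ is
skew-symmetric in $y_i,y_{i+1}$, and $P^*_\al=0$. This proves
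\eqref{pieri}.

Iteration of \eqref{pieri} yields
\[
(p-n)(p-n-1)\dots(p-m+1)\,P^*_\la
=\sum_{\nu\Vdash m,\ \ell(\nu)\leqslant N}g_{\nu/\la}\,P^*_\nu.
\]
Now set $y=\mu$; no denominator vanishes. The value of $w(\phi_\nu)$ is
zero unless $\mu_{w(i)}\geqslant\nu_i$ for all $i\leqslant\ell(\nu)$, and
these inequalities force $\nu=\mu$ because $|\nu|=|\mu|$. Therefore
\[
(m-n)!\,P^*_\la(\mu)=g_{\mu/\la}\,P^*_\mu(\mu).
\]
For the empty partition this reads $m!=g_\mu P^*_\mu(\mu)$, and it
remains to divide one relation by the other.
\end{proof}

\section{Action in the space of tensors}
\label{sec:act}

Let $V=\CC^{N|N}$, with basis vectors labelled by $i=\pm1,\dots,\pm N$.
The parity $\bar\imath$ is $0$ for $i>0$ and $1$ for $i<0$. The Lie
superalgebra $\q_N\subset\End V$ is the span of the elements
$F_{ij}=E_{ij}+E_{-i,-j}$, where the $E_{ij}$ are the matrix units. All
tensor products are graded, and subscripts $a,b,\dots$ show in which
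copies of $\End V$ an element is placed. Set
\[
J=\sum_i(-1)^{\bar\imath}E_{i,-i},\qquad
P=\sum_{i,j}(-1)^{\bar\jmath}E_{ij}\ot E_{ji}.
\]
The assignments $c_a\mapsto J_a$ and $(a,b)\mapsto P_{ab}$ define an
action of $\Sc_m$ in $V^{\ot m}$ which supercommutes with $\q_N$. We
write $R_{ab}$ and $\Ec_\Uc$ for the images of $r_{ab}$ and $e_\Uc$.

The supertrace is given by
$\str E_{ij}=(-1)^{\bar\imath}\delta_{ij}$. It vanishes on odd elements
and on supercommutators. A check on matrix units shows that the partial
supertrace over the $a$-th copy satisfies
\begin{equation}\label{ptr}
\str_a P_{ja}A_a=A_j,\qquad A\in\End V,\quad j\ne a.
\end{equation}

The matrix of generators is the even element
\[
F=\sum_{k,l}(-1)^{\bar l}E_{kl}\ot F_{lk}\in\End V\ot\U(\q_N).
\]
Since $JE_{lk}J^{-1}=(-1)^{\bar k+\bar l}E_{-l,-k}$, its image in
$\End V\ot\End V$ under the vector representation is
\begin{equation}\label{vec}
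F\mapsto P_{12}+J_2P_{12}J_2^{-1}=R_{21}.
\end{equation}
Fix a standard barred tableau $\Uc$ of shape $\la\Vdash n$ and write
$\ka_a=\ka_a(\Uc)$. In the definition \eqref{imm} of $\SSb_\Uc$, the
product is taken in $(\End V)^{\ot n}\ot\U(\q_N)$, the matrix part of
$F_a$ lies in the $a$-th copy of $\End V$, and $\str=\str_1\dots\str_n$.

\begin{prop}\label{prop:cent}
The even element $\SSb_\Uc$ is central in $\U(\q_N)$.
\end{prop}

\begin{proof}
Let $\xi\in\q_N$. The commutator $[\xi\ot1+1\ot\xi,F]$ lies in
$\End V\ot\q_N$. It is zero by \eqref{vec}, because $R_{21}$ commutes
with the action of $\q_N$ in $V^{\ot2}$. Hence
$\xi_1+\dots+\xi_n+1\ot\xi$ commutes with each $F_a$, as well as with
$\Ec_\Uc$, and so with the product in \eqref{imm}. The supertrace
annihilates the commutators with $\xi_1,\dots,\xi_n$, and we are left
with $[\xi,\SSb_\Uc]=0$.
\end{proof}

The {\em antipode} $\om$ of $\U(\q_N)$ is determined by $\om(\xi)=-\xi$
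for $\xi\in\q_N$ and $\om(uv)=(-1)^{|u||v|}\om(v)\,\om(u)$. The following
is the key step of the proof.

\begin{prop}\label{prop:act}
For $m\geqslant n$, the element $(-1)^n\om(\SSb_\Uc)$ acts in
$V^{\ot m}$ as a sum of $2^n\,m!/(m-n)!$ elements of the form
$h\,e_\Uc\,h^{-1}$ with invertible $h\in\Sc_m$.
\end{prop}

\begin{proof}
The map $1\ot\om$ reverses products of even elements whose matrix parts
lie in different copies of $\End V$. Using also the cyclic property of
the supertrace, we get
\begin{equation}\label{om}
(-1)^n\om(\SSb_\Uc)=\str\,(F_n-\ka_n)\dots(F_1-\ka_1)\,\Ec_\Uc.
\end{equation}
Label the factors of the module $V^{\ot m}$ by
$I=\{n+1,\dots,n+m\}$. By \eqref{vec}, the element $F_k$ is then
represented in $(\End V)^{\ot(n+m)}$ by
$\Phi_k=\sum_{j\in I}R_{jk}$. Put $Y_0=1$ and
\[
Y_k=\sum_{j_1,\dots,j_k}R_{j_1,1}\dots R_{j_k,k},\qquad k=1,\dots,n,
\]
summed over the tuples of {\em distinct} elements of $I$. The factors in
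each summand commute with one another. We claim that
\begin{equation}\label{rec}
\Phi_k\,Y_{k-1}=Y_k+Y_{k-1}\,(R_{1k}+\dots+R_{k-1,k}).
\end{equation}
Indeed, multiply a summand $R_{j_1,1}\dots R_{j_{k-1},k-1}$ from the left
by $R_{jk}$. If $j$ differs from all $j_a$, the result is a summand of
$Y_k$. If $j=j_a$, then $R_{jk}R_{ja}=R_{ja}R_{ak}$ by \eqref{rr}, and
$R_{ak}$ commutes with the other factors. So the result is the original
summand times $R_{ak}$, and \eqref{rec} follows.

The sum in brackets in \eqref{rec} is the image of $x_k$. Hence
\eqref{xe} gives $(\Phi_k-\ka_k)\,Y_{k-1}\,\Ec_\Uc=Y_k\,\Ec_\Uc$, and so
\[
(\Phi_n-\ka_n)\dots(\Phi_1-\ka_1)\,\Ec_\Uc=Y_n\,\Ec_\Uc.
\]
Thus the element \eqref{om} acts as $\str Y_n\Ec_\Uc$. The sum $Y_n$ has
$m!/(m-n)!$ terms, and by \eqref{r} each of them expands as
\[
R_{j_1,1}\dots R_{j_n,n}=\sum_C C\,P_{j_1,1}\dots P_{j_n,n}\,C^{-1},
\]
where $C$ runs over the $2^n$ products
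$J_{j_1}^{\ve_1}\dots J_{j_n}^{\ve_n}$ with $\ve_a\in\{0,1\}$. These
products involve only the copies labelled by $I$. Therefore conjugation
by $C$ fixes the even element $\Ec_\Uc$ and commutes with $\str$.
Finally, by \eqref{ptr},
\[
\str\,P_{j_1,1}\dots P_{j_n,n}\,\Ec_\Uc=(\Ec_\Uc)_{j_1\dots j_n}.
\]
This is the operator $\Ec_\Uc$ placed in the factors $j_1,\dots,j_n$ of
the module. It is conjugate to the action of $e_\Uc\in\Sc_m$ by a
permutation of the $m$ factors, which completes the proof.
\end{proof}

\section{Harish-Chandra images}
\label{sec:hch}

Let $L(y)$ be the simple $\q_N$-module with the highest weight $y$,
relative to the Borel subalgebra spanned by the $F_{ij}$ with
$|i|\leqslant|j|$. An element $z$ of the center $\Zr(\q_N)$ of $\U(\q_N)$
acts in $L(y)$ as a scalar $\chi(z)(y)$, and the map $z\mapsto\chi(z)$ is
the {\em Harish-Chandra isomorphism} $\Zr(\q_N)\to\Gamma_N$; see
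\cite{s:ce} and \cite[Sec.~2.3]{cw:dr}.

We use the {\em Sergeev duality} \cite{s:ta}, \cite[Ch.~3]{cw:dr} in the
following form. For every $\mu\Vdash m$ with $\ell(\mu)\leqslant N$ there
is a nonzero subspace $W_\mu\subset V^{\ot m}$, stable under $\q_N$ and
$\Sc_m$, which is a direct sum of copies of $L(\mu)$ over $\q_N$ and a
direct sum of copies of $U^\mu$ over $\Sc_m$.

We can now prove the theorem of Kashuba and Molev.

\begin{thm}\label{thm:hch}
For every standard barred tableau $\Uc$ of shape $\la$ with
$\ell(\la)\leqslant N$, the quantum immanant $\SSb_\Uc$ lies in
$\Zr(\q_N)$ and
\[
\chi(\SSb_\Uc)=Q^+_\la(y).
\]
Consequently, $\SSb_\la=\SSb_\Uc$ is independent of the choice of $\Uc$,
and the elements $\SSb_\la$ with $\ell(\la)\leqslant N$ are a basis of
$\Zr(\q_N)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:cent}, the symmetric polynomial
$f=\chi(\SSb_\Uc)$ is defined. Take $\mu\Vdash m$ with exactly $N$ parts
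and $m\geqslant n$. The module $L(\mu)$ is finite-dimensional, so its set
of weights is $\Sym_N$-invariant, and the dual module $L(\mu)^*$ has the
highest weight $(-\mu_N,\dots,-\mu_1)$. The action of $\SSb_\Uc$ in
$L(\mu)^*$ is the transpose of the action of $\om(\SSb_\Uc)$ in $L(\mu)$.
Hence $\om(\SSb_\Uc)$ acts in $L(\mu)$, and so in $W_\mu$, as the scalar
$f(-\mu)$.

Take the ordinary trace on $W_\mu$ in Proposition~\ref{prop:act}. All
conjugates of $e_\Uc$ have the same trace, so
Propositions~\ref{prop:tr} and \ref{prop:dim} give
\[
(-1)^nf(-\mu)
=\frac{2^n\,m!}{(m-n)!}\,\frac{\tr_{W_\mu}e_\Uc}{\dim W_\mu}
=2^{\ell(\la)}\,\frac{m!}{(m-n)!}\,\frac{g_{\mu/\la}}{g_\mu}
=Q^-_\la(\mu).
\]
The points $\mu$ under consideration are Zariski dense in $\CC^N$.
Therefore $f(y)=(-1)^nQ^-_\la(-y)=Q^+_\la(y)$. The remaining statements
hold because $\chi$ is an isomorphism and the $Q^+_\la$ are a basis of
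$\Gamma_N$.
\end{proof}

\begin{remark}
The same calculation applies to the element
\[
\SSb^-_\Uc=\str\,\Ec_\Uc\,(F_1-\ka_1)\dots(F_n-\ka_n),
\]
which is identified in \cite[Remark~5.4]{km:uc} with a multiple of
Nazarov's Capelli element \cite{n:ci}. It is central by the proof of
Proposition~\ref{prop:cent}. The relation
$r_{ja}\,r_{jb}=r_{ab}\,r_{ja}$, checked in the same way as \eqref{rr},
gives
\[
Y_{k-1}\,\Phi_k=Y_k+(R_{1k}+\dots+R_{k-1,k})\,Y_{k-1}.
\]
So $\SSb^-_\Uc$ acts in $V^{\ot m}$ as
$\str\Ec_\Uc Y_n=\str Y_n\Ec_\Uc$, and its eigenvalue in $L(\mu)$ is
$Q^-_\la(\mu)$ for all $\mu$ as in the proof above. We recover the
formula $\chi(\SSb^-_\Uc)=Q^-_\la(y)$ stated in that remark, again
without a Capelli identity.
\end{remark}

\end{document}
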